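\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\wt}{wt}
\newcommand{\tab}[5]{%
\begin{tikzpicture}[scale=0.5,baseline=-0.6cm,
  every node/.style={draw,minimum size=0.5cm,inner sep=0pt}]
\node at (1,0) {$#1$}; \node at (3,0) {$#2$};
\node at (0,-1) {$#3$}; \node at (2,-1) {$#4$};
\node at (1,-2) {$#5$};
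\end{tikzpicture}}

\title{Temperley--Lieb Crystals, Three Letters at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Pylyavskyy proved that the Schur coefficients of a Temperley--Lieb immanant of a generalized Jacobi--Trudi matrix count Yamanouchi shuffle tableaux. Their proof shows that shuffle tableaux form type $A$ crystals, by a long verification of Stembridge's axioms. We give a short proof of both results that does not use these axioms. Restricted to three consecutive letters, a shuffle tableau splits into blocks, each described by six integers. Exchanging two minima in every block turns its crystal operators into the ordinary operators on words.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A minor of a Jacobi--Trudi matrix is a skew Schur function, and the Littlewood--Richardson rule expands it positively into Schur functions. Minors belong to the dual of Lusztig's canonical basis \cite{Lus90}, and the work of Haiman \cite{Hai93} and Rhoades--Skandera \cite{RS06} extends the positivity to this entire basis. That argument depends on the Kazhdan--Lusztig conjecture and gives no rule for the coefficients. The \emph{Temperley--Lieb immanants} of \cite{RS05} are a part of the basis with an elementary definition. Their Schur positivity underlies the inequalities of Lam, Postnikov and Pylyavskyy \cite{LPP07}.

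Nguyen and Pylyavskyy \cite{NP24} found a Littlewood--Richardson rule for these immanants. They introduced \emph{shuffle tableaux}, gave each one a Temperley--Lieb type, and defined operators that preserve the type. The main step is to show that the resulting graphs are type $A$ crystals. They do this by checking Stembridge's axioms \cite{Ste03}, following individual letters through products such as $E_iE_{i+1}^2E_i$ in a nested case analysis.

Shuffle tableaux have since been applied to peelable tableaux \cite{NNW25}, key positivity \cite{PW26} and ribbon decomposition matrices \cite{NP26}. For a product of two skew Schur functions, Le and Nguyen \cite{LN26} relate the resulting rule to Speyer's skeps \cite{Spe26} and the octahedron recurrence. For a single immanant, we know of no proof of the rule other than the original one.

Here we give a short proof of the crystal theorem \cite[Theorem 5.1]{NP24} and of the rule \cite[Theorem 6.2]{NP24}; these are Theorems \ref{thm:crystal} and \ref{thm:LR} below. The idea is to keep only the letters $1,2,3$ of a shuffle tableau. Apart from full columns, what remains is a set of single cells and vertical dominoes. Group those centered on the same row into a block. Both $E_1$ and $E_2$ read the blocks from bottom to top. The only irregularity is that, within a block, $E_1$ reads the single cells first and $E_2$ reads the dominoes first. One explicit involution on six integers removes it, and embeds each component of $E_1,E_2$ in the crystal of words.

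This embedding is the new step. That a crystal can be recognized from its rank two pieces is known \cite{KKM92,Ste03}; we include a short proof. The tableaux, types and operators are those of \cite{NP24}, and we reprove everything we need about them. In doing so we follow the plan of \cite{NP24}, but replace the arguments about pictures with one observation on closed loops (Lemma \ref{lem:island}). Two results are quoted: the path formula of Rhoades and Skandera (Theorem \ref{thm:RS}) and the classical description of the crystal of words (Theorem \ref{thm:words}).

Section \ref{sec:def} states these two results. Section \ref{sec:shuffle} writes an immanant as a sum over shuffle tableaux, and Section \ref{sec:ops} shows that the operators preserve the type. Section \ref{sec:three} contains the embedding and the crystal theorem. The rule follows in Section \ref{sec:LR}.

\section{Definitions}\label{sec:def}

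\subsection{Jacobi--Trudi matrices and wirings}

Fix partitions $\mu=(\mu_1,\dots,\mu_n)$ and $\nu=(\nu_1,\dots,\nu_n)$, with zero parts allowed. Their \emph{generalized Jacobi--Trudi matrix} is $A_{\mu,\nu}=(h_{\mu_r-\nu_s})_{r,s=1}^n$, where $h_0=1$ and $h_k=0$ for $k<0$. Until Section \ref{sec:LR} we work with variables $x_1,\dots,x_N$ and with letters in $[N]=\{1,\dots,N\}$, for an arbitrary $N\ge1$.

Give the vertex set $\ZZ\times[N]$ edges $(a,k)\to(a-1,k)$ of weight $x_k$ and edges $(a,k+1)\to(a,k)$ of weight $1$. By edges of weight $1$, attach a source $L_r$ above $(\mu_r,N)$ and a sink $R_r$ below $(\nu_r,1)$, with $r$ increasing from right to left. The paths from $L_r$ to $R_s$ have total weight $h_{\mu_r-\nu_s}$.

Take paths $\pi_r$ from $L_r$ to $R_r$, for $r\in[n]$, with at most two through any vertex. Their union $H$, as a multiset of edges, is a \emph{wiring}, and $\omega(H)$ is the product of its edge weights. Delete each maximal stretch (a vertex or a subpath) shared by two paths, join the two edges that entered it, and join the two that left it. The result is a noncrossing matching $\psi(H)$ of the sources and sinks, together with some number $\epsilon(H)$ of loops. The family $(\pi_1,\dots,\pi_n)$ is a \emph{colored cover} of $H$ if paths whose indices have the same parity are disjoint.

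\subsection{Temperley--Lieb immanants}

The algebra $\TL_n(2)$ has as a basis the noncrossing matchings of $L_1,\dots,L_n,R_n,\dots,R_1$. They are multiplied by concatenation, each loop giving a factor $2$. The generator $t_r$ pairs $L_r$ with $L_{r+1}$, $R_r$ with $R_{r+1}$, and every other $L_s$ with $R_s$. Sending the transposition $(r\ \,r{+}1)$ to $t_r-1$ defines a homomorphism $\CC[S_n]\to\TL_n(2)$. Let $f_\tau(w)$ be the coefficient of the matching $\tau$ in the image of $w$. The \emph{Temperley--Lieb immanant} of a matrix $A=(a_{rs})$ is
\[ \Imm^{\TL}_\tau(A)=\sum_{w\in S_n}f_\tau(w)\,a_{1,w(1)}\cdots a_{n,w(n)}. \]

\begin{thm}[{\cite[Theorem 3.1]{RS05}, \cite[Proposition 2.1]{Ska04}}]\label{thm:RS}
We have
\[ \Imm^{\TL}_\tau(A_{\mu,\nu})=\sum_{H:\ \psi(H)=\tau}2^{\epsilon(H)}\omega(H), \]
and each wiring $H$ has exactly $2^{\epsilon(H)}$ colored covers.
\end{thm}

The count in \cite{Ska04} requires every strand of $\psi(H)$ to join boundary points of opposite colors. For the division into odd and even indices the colors alternate around the boundary, so this holds for all noncrossing matchings.

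If $\nu_r>\mu_r$ for some $r$, or if $\mu$ or $\nu$ has three equal parts, there are no wirings and all the immanants vanish. In these cases there are, by convention, no shuffle tableaux. We exclude them until Section \ref{sec:LR}.

\subsection{Crystals and words}

By a \emph{crystal} we mean a set $B$ with a weight map $\wt:B\to\ZZ_{\ge0}^N$ and operators $E_i,F_i:B\to B\sqcup\{0\}$, for $1\le i<N$, with two properties.
\begin{itemize}
\item For $b,b'\in B$, we have $E_ib=b'$ if and only if $F_ib'=b$. In that case $\wt(b')=\wt(b)+e_i-e_{i+1}$.
\item If $\eps_i(b)$ and $\varphi_i(b)$ count how many times $E_i$ and $F_i$ can be applied to $b$, then $\varphi_i(b)-\eps_i(b)=\wt_i(b)-\wt_{i+1}(b)$.
\end{itemize}
All maps send $0$ to $0$. We view $B$ as a directed graph with an edge $b\to F_ib$ of color $i$. The components for one color are \emph{$i$-strings}, and those for two colors are \emph{$\{i,j\}$-components}. A \emph{top} of a component is a vertex with no incoming edge in that component. Each $E_i$ lowers the \emph{depth} $\sum_k k\wt_k(b)$ by one, so every vertex can be raised to a top.

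Words in $[N]$ form a crystal whose weight is the content. Match the letters $i+1$ and $i$ as opening and closing brackets. The unmatched letters spell $i^{\varphi_i}(i+1)^{\eps_i}$. The operator $E_i$ turns the first unmatched $i+1$ into $i$, and $F_i$ turns the last unmatched $i$ into $i+1$; the result is $0$ if there is no such letter. Neither changes the matched pairs. Matching inside factors first gives the \emph{concatenation rule}: the factor of a product of words in which $E_i$ or $F_i$ acts depends only on the numbers $\eps_i,\varphi_i$ of the factors, and the operator acts there as it would on that factor alone.

\begin{thm}[{\cite{KN94}; see also \cite{BS17}}]\label{thm:words}
Each connected component of the crystal of words has a unique top. Its weight is a partition $\lambda$, which determines the component up to isomorphism. This component is the type $A$ Kashiwara crystal $B(\lambda)$. Every partition with at most $N$ parts occurs, and
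\[ \sum_{b\in B(\lambda)}x^{\wt(b)}=s_\lambda(x_1,\dots,x_N). \]
\end{thm}

\section{Shuffle tableaux}\label{sec:shuffle}

We draw the \emph{cell} $(r,a)\in\ZZ^2$ at the lattice point in row $r$ and column $2a+r$, with rows numbered downward. The next cell below $(r,a)$ in its column is thus $(r+2,a-1)$. The cells with a given $a$ form a \emph{diagonal}.

\begin{definition}[Shuffle tableau]
The shape $\mu\oslash\nu$ consists of the cells $(r,a)$ with $r\in[n]$ and $\nu_r<a\le\mu_r$. A \emph{shuffle tableau} $T$ fills it with letters $T_r(a)$, weakly increasing along rows and strictly increasing down columns. Its content is denoted $\wt(T)$.
\end{definition}

The odd rows and the even rows of $T$ are two semistandard tableaux. Up to a horizontal shift, they are interlaced exactly as in \cite[Section 3]{NP24}.

To avoid boundary cases we pad $T$. Put $T_r(a)=r-n$ to the left of the shape and in all rows $r\le0$. Put $T_r(a)=N+r$ to the right of the shape and in all rows $r>n$. None of these values lies in $[N]$. Since $\mu_r>\mu_{r+2}$ and $\nu_r>\nu_{r+2}$, we have
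\begin{equation}\label{eq:tab}
T_r(a)\le T_r(a+1),\qquad T_r(a)<T_{r+2}(a-1)\qquad\text{for all }r,a\in\ZZ.
\end{equation}

The unit squares of the lattice form a checkerboard. A \emph{tile} has cells $(r+1,a)$ and $(r,a+1)$ at its southwest and northeast corners. The \emph{face} $[r,a]$ has cells $(r,a)$ and $(r+1,a)$ at its northwest and southeast corners.

\begin{definition}[Temperley--Lieb type]\label{def:type}
In each tile draw the two vertical sides if $T_{r+1}(a)\le T_r(a+1)$, and the two horizontal sides otherwise. This is the \emph{diagram} of $T$. Every lattice point lies on two of its segments. Only finitely many tiles are vertical, and they lie between rows $1$ and $n$. Label the left end of row $r\in[n]$ by $R_r$ and its right end by $L_r$. The strands of the diagram give a noncrossing matching $\psi(T)$, the \emph{type} of $T$.
\end{definition}

This is the type defined in \cite{NP24}. There the padding is by $\pm\infty$ and the strands stop at the ends of the rows; our padding continues them horizontally.

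\begin{example}\label{ex:run}
Here is a diagram for $\mu=(4,3,2)$ and $\nu=(2,1,1)$, with the tiles shaded. Its type is $t_2$.
\[
\begin{tikzpicture}[scale=0.9]
\foreach \x in {4,6,8,10} {\fill[gray!20] (\x,-2) rectangle +(1,1);}
\foreach \x in {5,7,9} {\fill[gray!20] (\x,-3) rectangle +(1,1);}
\draw[thick] (4,-1)--(6,-1)--(6,-3)--(7,-3)--(7,-1)--(11,-1);
\draw[thick] (4,-2)--(5,-2)--(5,-3)--(4,-3);
\draw[thick] (11,-2)--(8,-2)--(8,-3)--(11,-3);
\foreach \x/\y/\z in {7/1/1,9/1/1,6/2/1,8/2/2,7/3/2}
  {\node[draw,fill=white,inner sep=2.5pt] at (\x,-\y) {$\z$};}
\foreach \y in {1,2,3}
  {\node[left] at (4,-\y) {$R_{\y}$}; \node[right] at (11,-\y) {$L_{\y}$};}
\end{tikzpicture}
\]
\end{example}

The \emph{parity} of a face $f=[r,a]$ is that of $r$, and its entries are $p(f)=T_r(a)$ and $q(f)=T_{r+1}(a)$. A tile separates $f$ from its east neighbor $[r,a+1]$, and another from its south neighbor $[r+2,a-1]$. Two neighbors are \emph{linked} if the segments drawn in the tile between them run from one to the other. Let $g$ be the east or south neighbor of $f$, and let $\preceq$ mean $\le$ in the first case and $<$ in the second. Then \eqref{eq:tab} and Definition \ref{def:type} say that
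\begin{gather}
p(f)\preceq p(g)\quad\text{and}\quad q(f)\preceq q(g),\label{eq:mono}\\
f\text{ and }g\text{ are not linked}\iff q(f)\preceq p(g).\label{eq:link}
\end{gather}

An \emph{island} is a finite set of faces of one parity, none of which is linked to a face outside the set. To \emph{switch} a tile is to change it from vertical to horizontal or back.

\begin{lemma}\label{lem:island}
Switching a tile that borders a face of an island does not change the matching.
\end{lemma}

\begin{proof}
Each lattice point is a corner of exactly one face of the given parity, and a segment between corners of two such faces is part of a link. So no segment leaves the finite set of corners of the island, and these corners lie on loops. In particular, one segment of our tile lies on a loop. If the other lies on a strand, the switch splices the loop into that strand. If not, no strand is affected.
\end{proof}

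Call $T$ \emph{sorted} if $T_r(a)\le T_{r+1}(a)$ for all $r,a$. Sorted tableaux correspond to the canonical colored covers of \cite{NP24}. The exchange in the next proof is a form of the cell transfer of Lam and Pylyavskyy \cite{LP07}.

\begin{lemma}\label{lem:sort}
Sorting every diagonal of a shuffle tableau gives a shuffle tableau of the same shape and type.
\end{lemma}

\begin{proof}
Fix a parity, and let $X$ be the set of faces of that parity with $p>q$. As $\mu$ and $\nu$ are partitions, these faces contain no padding. Exchange the two entries of each face of $X$. This replaces $(p,q)$ by $(\min(p,q),\max(p,q))$ on all faces of that parity. It therefore preserves \eqref{eq:mono} for these faces, which is equivalent to \eqref{eq:tab}.

Suppose that exactly one of the neighbors $f,g$ in \eqref{eq:mono} lies in $X$. Then
\[ q(f)<p(f)\preceq p(g)\le q(g)\qquad\text{or}\qquad p(f)\le q(f)\preceq q(g)<p(g). \]
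By \eqref{eq:link}, they are linked neither before nor after the exchange. Hence $X$ is an island, and only tiles between two faces of $X$ can change. Switch these one at a time. Throughout, $X$ remains an island, so the type is preserved by Lemma \ref{lem:island}.

Now alternate the two parities. Every exchange removes an inversion from a diagonal, so we reach the sorted tableau.
\end{proof}

\begin{prop}\label{prop:sum}
We have $\Imm^{\TL}_\tau(A_{\mu,\nu})=\sum_T x^{\wt(T)}$, where $T$ runs over the shuffle tableaux of shape $\mu\oslash\nu$ and type $\tau$.
\end{prop}

\begin{proof}
Let $\pi_r$ be the path from $L_r$ to $R_r$ that steps from the vertical line $a$ to the line $a-1$ at height $T_r(a)$, for $\nu_r<a\le\mu_r$. On the line $a$ it occupies the heights $k\in[N]$ with $T_r(a)\le k\le T_r(a+1)$. Column strictness says that $\pi_{r+2}$ stays strictly above $\pi_r$, so this is a weight-preserving bijection from shuffle tableaux to colored covers. By Theorem \ref{thm:RS}, it remains to show that $\psi(T)=\psi(H)$, where $H$ is the union of the paths.

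Sorting the diagonals preserves the horizontal edges of $H$, and these determine the vertical ones. By Lemma \ref{lem:sort} we may thus assume that $T$ is sorted. Then only consecutive paths meet. Moreover, $\pi_r$ meets $\pi_{r+1}$ on the line $a$ exactly when $T_{r+1}(a)\le T_r(a+1)$, so these contacts correspond to the vertical tiles. Going along $\pi_r$ from $R_r$ to $L_r$, we pass its contacts in order of increasing $a$, with $\pi_{r-1}$ before $\pi_{r+1}$ on a given line. This is also the order of the tiles along row $r$.

Both $\psi(H)$ and $\psi(T)$ are obtained by cutting at the contacts and joining the ends on either side. The only difference is that a shared stretch meeting $k$ vertical lines is cut once in $H$ and $k$ times in the diagram. This creates $k-1$ loops and does not affect the matching.
\end{proof}

\section{Crystal operators}\label{sec:ops}

\begin{lemma}\label{lem:row}
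Let $J$ be an interval of letters, and consider the cells of one row with entries in $J$. Those for which the next cell below also has its entry in $J$ form an initial segment. Those for which the next cell above has its entry in $J$ form a final segment.
\end{lemma}

\begin{proof}
By \eqref{eq:tab}, the entries below these cells are weakly increasing and greater than $\min J$. The entries above them are weakly increasing and less than $\max J$.
\end{proof}

Fix $1\le i<N$. A cell containing $i$ or $i+1$ is \emph{overlapped} if its column contains both letters, and \emph{free} otherwise. By Lemma \ref{lem:row}, these cells appear in each row in the order
\begin{equation}\label{eq:order}
\text{overlapped }i,\qquad\text{free }i,\qquad\text{free }i+1,\qquad\text{overlapped }i+1.
\end{equation}

\begin{definition}[Crystal operators, \cite{NP24}]
The word $w_i(T)$ lists the free entries row by row, from the bottom row to the top and from left to right in each row. The operators $E_i$ and $F_i$ change the entry of $T$ that they change in $w_i(T)$. They give $0$ if they kill $w_i(T)$.
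\end{definition}

\begin{prop}\label{prop:ops}
These operators make the shuffle tableaux of shape $\mu\oslash\nu$ a crystal. The entry changed by $E_i$ is the first $i+1$ of its row.
\end{prop}

\begin{proof}
An opening bracket directly before an unmatched opening bracket is unmatched. So by \eqref{eq:order}, $E_i$ changes the first $i+1$ of a row. Similarly $F_i$ changes the last $i$ of a row, and rows stay weakly increasing. Changing a free entry keeps the columns strict and preserves the set of free cells. The two crystal axioms now follow from those for words, since overlapped cells contribute equally to $\wt_i$ and $\wt_{i+1}$.
\end{proof}

The three configurations in the next proof are the ones found in \cite[Section 4]{NP24}.

\begin{prop}\label{prop:type}
The operators $E_i$ and $F_i$ preserve the type.
\end{prop}

\begin{proof}
Suppose that $E_i$ changes the cell $(r,a)$ of $T$. Let $T^*$ be the array with $i+\frac12$ in that cell, and draw its diagram by the same rule. We show that $\psi(T)=\psi(T^*)$, using only \eqref{eq:tab} and the fact that $(r,a)$ holds the first unmatched $i+1$. This suffices. Indeed, a half-turn followed by the substitution $z\mapsto 2i+1-z$ preserves \eqref{eq:tab}, rotates the diagram, and makes the last unmatched $i$ of $E_iT$ a first unmatched $i+1$. So the same argument gives $\psi(E_iT)=\psi(T^*)$.

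The diagrams of $T$ and $T^*$ are equal unless $T_{r+1}(a-1)=i+1$, which we now assume. They then differ only in the tile $Q$ with corners $(r+1,a-1)$ and $(r,a)$. This tile borders the faces $[r,a]$, $[r,a-1]$ and $[r-1,a]$. By Lemma \ref{lem:island}, it is enough to place one of them in an island of either diagram.

Let $\alpha_s$ and $\beta_s$ count the free letters $i$ and $i+1$ in row $s$ of $T$. Our letter is unmatched and every earlier $i+1$ of $w_i(T)$ is matched, so
\[ \beta_r>\alpha_{r-1}\qquad\text{and}\qquad \beta_{r+1}\le\alpha_r. \]
Call a sequence of faces $[s,b],[s,b+1],\dots,[s,b']$ a \emph{run} if each has $(p,q)=(i,i+1)$, the cell $(s+1,b)$ holds the first $i+1$ of its row, and $(s,b')$ holds the last $i$ of its row. By \eqref{eq:link}, no link leaves a run to the west or east. Also by \eqref{eq:link}, a face of a run is linked southward only if its $i$ is overlapped, and northward only if its $i+1$ is overlapped.

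\smallskip
\emph{Case 1: $T_{r+1}(a)=i+1$.} The face $[r,a]$ has $p=q$, so it is an island by \eqref{eq:mono} and \eqref{eq:link}.

\smallskip
\emph{Case 2: $T_{r+1}(a)>i+1$ and $(r+1,a-1)$ is free.} By \eqref{eq:order}, every $i+1$ in row $r+1$ is free. Since $\beta_{r+1}\le\alpha_r$, the faces $[r,a-\beta_{r+1}],\dots,[r,a-1]$ form a run with no overlapped cell. This is an island.

\smallskip
\emph{Case 3: $T_{r+1}(a)>i+1$ and $(r+1,a-1)$ is overlapped.} Now $(r-1,a)$ holds the last overlapped $i$ of its row. By \eqref{eq:order} and $\beta_r>\alpha_{r-1}$, the faces $[r-1,a],\dots,[r-1,a+\alpha_{r-1}]$ form a run whose only overlapped cell is $(r-1,a)$. The only link leaving it is in $Q$, so it is an island of $T^*$.
\end{proof}

\section{Reduction to three letters}\label{sec:three}

This section proves the crystal theorem.

\begin{thm}\label{thm:crystal}
Every connected component of the crystal of shuffle tableaux is isomorphic to a type $A$ Kashiwara crystal $B(\lambda)$.
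\end{thm}

Lemma \ref{lem:rank2} reduces it to two colors at a time, and Lemmas \ref{lem:block} and \ref{lem:embed} treat two colors. The first of these is the type $A$ case of a known principle \cite[Proposition 2.4.4]{KKM92}. The induction in its proof is of the kind used in \cite{Ste03}.

\begin{lemma}\label{lem:rank2}
Let $B$ be a crystal. Suppose that for all $i\ne j$, each $\{i,j\}$-component of $B$ is isomorphic, as a colored directed graph, to an $\{i,j\}$-component of the crystal of words. Then $B\cong\bigsqcup_t B(\wt(t))$, where $t$ runs over the elements killed by all $E_i$.
\end{lemma}

\begin{proof}
An $\{i,j\}$-component of words has a unique top $z$, and as a graph it is determined by $\varphi_i(z)$ and $\varphi_j(z)$. If $|i-j|>1$, this holds because it is a product of two strings. If $j=i+1$, erase the letters other than $i,i+1,i+2$ and apply Theorem \ref{thm:words}, noting that appending the factor $(i+2)(i+1)\,i$ does not change the graph.

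Each $\wt(t)$ is a partition, since $\wt_i(t)-\wt_{i+1}(t)=\varphi_i(t)\ge0$. By induction on depth we construct a weight-preserving map $P:B\to\bigsqcup_tB(\wt(t))$ such that $E_jP(b)=P(E_jb)$ for all $j$. Wherever it has been constructed, $P$ preserves $\eps_j$ and hence $\varphi_j$. Send each $t$ to the top of its own summand. For any other $b$, choose $i$ with $E_ib\ne0$ and put
\[ P(b)=F_iP(E_ib). \]
This is nonzero because $\varphi_i(E_ib)>0$, and it satisfies the requirement for $j=i$.

Let $j\ne i$. Let $K$ be the $\{i,j\}$-component of $b$, and $z$ its top. By induction, $P(z)$ is the top of an $\{i,j\}$-component $K'$ and has the same $\varphi_i,\varphi_j$ as $z$. So there is an isomorphism $\theta:K\to K'$. Some product $E$ of the operators $E_i,E_j$ takes $y=E_ib$ to $z$. It takes both $P(y)$ and $\theta(y)$ to $P(z)$, whence $P(E_ib)=\theta(E_ib)$. In the same way $P(E_jb)=\theta(E_jb)$. Therefore $P(b)=\theta(b)$ and $E_jP(b)=P(E_jb)$, which completes the induction.

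Since $P$ commutes with each $E_j$ and preserves $\varphi_j$, it commutes with each $F_j$. It is a bijection on tops. Every element is raised to a top by a product of the $E_j$, and is recovered from that top and that product. Hence $P$ is a bijection.
\end{proof}

We now take the letters $1,2,3$. A \emph{state} is a tuple $\xi=(c_1,c_2,c_3;d_1,d_2,d_3)$ of nonnegative integers. It describes a collection with $c_k$ \emph{singles} containing $k$, and $d_k$ \emph{dominoes} containing the two letters other than $k$. Its weight is the content of this collection. Put
\[ u_1(\xi)=1^{c_1}2^{c_2}\,1^{d_2}2^{d_1},\qquad u_2(\xi)=2^{d_3}3^{d_2}\,2^{c_2}3^{c_3}. \]
Each letter of $u_i(\xi)$ belongs to a single or a domino, as its exponent indicates. The \emph{shuffle operators} $E_i,F_i$ on states change the letter selected in $u_i(\xi)$.

The \emph{standard operators} on states are the ordinary operators on the word
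\[ v(\xi)=(21)^{d_3}(31)^{d_2}(32)^{d_1}\,1^{c_1}2^{c_2}3^{c_3}. \]
For $i=2$ we may discard the letters $1$ and the matched factors $(32)$, which leaves $u_2(\xi)$. For $i=1$ we may discard the letters $3$ and the matched factors $(21)$, which leaves $1^{d_2}2^{d_1}\,1^{c_1}2^{c_2}$. So the two structures differ only in the order of the two halves of $u_1(\xi)$.

\begin{lemma}\label{lem:block}
Let $m_k=\min(c_k,d_k)$ and $\delta=m_2-m_1$. The map
\[ \sigma(\xi)=(c_1+\delta,\ c_2-\delta,\ c_3;\ d_1+\delta,\ d_2-\delta,\ d_3) \]
is a bijection on states that carries the shuffle operators to the standard operators.
\end{lemma}

\begin{proof}
The map $\sigma$ exchanges $m_1$ with $m_2$, and fixes $c_3$, $d_3$ and the differences $c_k-d_k$. So it is an involution on states. Like the operators, it preserves the numbers of singles and of dominoes, which we now fix. It also preserves the weight, as the letter $k$ occurs $c_k-d_k+(d_1+d_2+d_3)$ times.

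Consider the words $i^{e}(i+1)^{f}\,i^{g}(i+1)^{h}$ with $e+f$ and $g+h$ fixed. Such a word has $\min(f,g)$ matched pairs, nested at the junction of its two halves. The remaining letters form an arbitrary weakly increasing word. Hence the $i$-strings are exactly the level sets of $\min(f,g)$. The strings of states are therefore the level sets of the following data:
\[
\begin{array}{l|cc}
 & \text{$1$-strings} & \text{$2$-strings}\\ \hline
\text{shuffle}  & (c_3,\,d_3,\,m_2) & (c_1-d_1,\,m_1,\,m_2)\\
\text{standard} & (c_3,\,d_3,\,m_1) & (c_1-d_1,\,m_1,\,m_2)
\end{array}
\]
In the last column we have recorded the pair $(c_1,d_1)$ as $(c_1-d_1,m_1)$. The table shows that $\sigma$ maps each shuffle $i$-string onto a standard $i$-string. An element of a string is determined by its weight, so $\sigma$ intertwines the operators.
\end{proof}

\begin{lemma}\label{lem:embed}
For $i\ne j$, each $\{i,j\}$-component $K$ of the crystal of shuffle tableaux is isomorphic, as a colored directed graph, to an $\{i,j\}$-component of the crystal of words.
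\end{lemma}

\begin{proof}
We need an injection from $K$ to words that commutes with $E_i,F_i,E_j,F_j$. If $|i-j|>1$, take $T\mapsto w_i(T)\,w_j(T)$. So let $j=i+1$, and rename the letters $i,i+1,i+2$ as $1,2,3$.

The set of cells holding $1$, $2$ or $3$ is the same for all $T\in K$. It meets each column in at most three consecutive cells. A column with three such cells contributes nothing to $w_1$ or $w_2$ and never changes. A column with one gives a single, and a column with two gives a domino. Let \emph{block $r$} consist of the singles in row $r$ and the dominoes in rows $r-1$ and $r+1$, and let $\xi_r$ be its state. Since rows weakly increase, $\xi_r$ determines the filling of the block. Its dominoes appear from left to right in the order $\binom12,\binom13,\binom23$.

These three dominoes contribute to $w_1$ nothing, their upper $1$, and their upper $2$, respectively. They contribute to $w_2$ their lower $2$, their lower $3$, and nothing. Apply Lemma \ref{lem:row} with $J=\{1,2,3\}$. In row $r$, the upper cells of the dominoes of block $r+1$ precede the singles of block $r$, and these precede the lower cells of the dominoes of block $r-1$. Reading the rows from the bottom gives
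\[ w_1(T)=u_1(\xi_n)\cdots u_1(\xi_1),\qquad w_2(T)=u_2(\xi_n)\cdots u_2(\xi_1). \]
Define
\[ W(T)=v(\sigma\xi_n)\cdots v(\sigma\xi_1). \]
The numbers of singles and dominoes in each block are constant on $K$, so $W$ is injective on $K$. By Lemma \ref{lem:block}, the words $u_k(\xi_r)$ and $v(\sigma\xi_r)$ have the same $\eps_k$ and $\varphi_k$, for $k=1,2$. By the concatenation rule, each operator selects the same block in $T$ as in $W(T)$, or kills both. On that block the two actions agree by Lemma \ref{lem:block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
By Proposition \ref{prop:ops} and Lemma \ref{lem:embed}, the shuffle tableaux of shape $\mu\oslash\nu$ satisfy the hypotheses of Lemma \ref{lem:rank2}.
\end{proof}

\begin{example}
In the shape of Example \ref{ex:run}, take
\[ T=\tab{1}{2}{1}{3}{3}\,,\qquad F_1T=\tab{2}{2}{1}{3}{3}\,. \]
Block $1$ is the rightmost cell, and block $2$ is everything else. In $T$, block $2$ has state $(1,0,1;0,1,0)$, which $\sigma$ fixes, so $W(T)=31\,13\,2$. In $F_1T$ it has state $(1,0,1;1,0,0)$, which $\sigma$ sends to $(0,1,1;0,1,0)$. Thus $W(F_1T)=31\,23\,2=F_1W(T)$.
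\end{example}

\begin{remark}
The proof of Theorem \ref{thm:crystal} uses the shape only through \eqref{eq:tab}, which needs just $\mu_r>\mu_{r+2}$ and $\nu_r>\nu_{r+2}$. So it covers the shuffle of any two skew shapes, the setting of \cite{NNW25}.
\end{remark}

\section{The Littlewood--Richardson rule for immanants}\label{sec:LR}

We return to infinitely many variables and letters.

\begin{definition}[Yamanouchi shuffle tableau]
A shuffle tableau $T$ is \emph{Yamanouchi} if $E_iT=0$ for all $i$.
\end{definition}

\begin{thm}\label{thm:LR}
Let $\mu,\nu,\lambda$ be partitions and $\tau$ a Temperley--Lieb type. The Yamanouchi shuffle tableaux with shape $\mu\oslash\nu$, type $\tau$ and content $\lambda$ are counted by the coefficient of $s_\lambda$ in $\Imm^{\TL}_\tau(A_{\mu,\nu})$.
\end{thm}

\begin{proof}
In the cases excluded after Theorem \ref{thm:RS}, both numbers are zero. Otherwise choose $N>|\mu|-|\nu|$. By Proposition \ref{prop:type}, the tableaux of type $\tau$ with entries in $[N]$ form a union of connected components. By Theorems \ref{thm:crystal} and \ref{thm:words}, each of these components contains exactly one Yamanouchi tableau $Y$ and has generating function $s_{\wt(Y)}(x_1,\dots,x_N)$. Proposition \ref{prop:sum} now gives
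\[ \Imm^{\TL}_\tau(A_{\mu,\nu})(x_1,\dots,x_N)=\sum_{\substack{Y\text{ Yamanouchi}\\ \psi(Y)=\tau}}s_{\wt(Y)}(x_1,\dots,x_N). \]
The immanant is homogeneous of degree $|\mu|-|\nu|<N$. In this degree the Schur polynomials in $N$ variables are linearly independent, and a tableau whose content is a partition has all its entries in $[N]$. Comparing coefficients proves the theorem.
\end{proof}

\begin{example}
For $\mu=(4,3,2)$ and $\nu=(2,1,1)$ the Yamanouchi tableaux are
\[ \tab{1}{1}{1}{2}{2}\qquad\tab{1}{1}{2}{2}{3}\qquad\tab{1}{1}{1}{1}{2}\qquad\tab{1}{1}{1}{2}{3} \]
The first two have type $t_2$, so $\Imm^{\TL}_{t_2}(A_{\mu,\nu})=s_{(3,2)}+s_{(2,2,1)}$. The last two have the type with strands $L_1L_2$, $R_2R_3$ and $L_3R_1$, whose immanant is therefore $s_{(4,1)}+s_{(3,1,1)}$. The sum of the two immanants is $s_{(2,1)}s_{(2)}$, the generating function of all shuffle tableaux of this shape.
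\end{example}

\end{document}
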